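\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Adeles}{{\mathbf A}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\et}{{\textup{\'et}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

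\begin{document}

\title[General K3 surfaces that fail the Hasse principle]{A family of general K3 surfaces that fail the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassett and V\'arilly-Alvarado proved that a transcendental quaternion algebra can obstruct the Hasse principle on a K3 surface over $\bQ$ of degree $2$ and geometric Picard rank $1$. We give a short proof of their theorem that uses no machine computation. We write down a linear family of double sextics in which a polynomial identity forces the local invariants to vanish at all odd primes, whether the reduction is good or bad. Monodromy and Hilbert irreducibility show that almost all members have geometric Picard rank $1$.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}

Let $k$ be a number field, and let $X$ be a smooth, projective, geometrically integral $k$-variety. We say that $X$ fails the \defi{Hasse principle} if it has points over all completions of $k$ but none over $k$. Following Manin~\cite{Manin}, one attaches to a class $\calA\in\Br(X)$ the set
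\[
X(\Adeles)^{\calA}:=\Big\{(P_v)\in X(\Adeles) : \sum_v\inv_v\calA(P_v)=0\Big\},
\]
which contains $X(k)$ by global reciprocity. If this set is empty while $X(\Adeles)$ is not, then $\calA$ gives a \defi{Brauer--Manin obstruction} to the Hasse principle. The class, and the obstruction, are \defi{transcendental} if $\calA$ remains nonzero on $\overline X:=X\times_k\overline k$.

Harari~\cite{Harari} found transcendental obstructions to the Hasse principle on threefolds. On K3 surfaces, transcendental classes were first used to obstruct weak approximation; see~\cite{Wittenberg} for an elliptic surface and~\cite{HVAV} for a surface of geometric Picard rank $1$. Hassett and V\'arilly-Alvarado then treated the Hasse principle. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{HVA}}]
\label{thm: main}
Let $A,\dots,F\in k[x_0,x_1,x_2]$ be quadratic forms over a number field $k$, and suppose that the hypersurface $X\subset\bP(1,1,1,3)$ defined by
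\begin{equation}
\label{eq: K3}
w^2=-\frac12\det M,\qquad
M:=\begin{pmatrix}2A&B&C\\ B&2D&E\\ C&E&2F\end{pmatrix},
\end{equation}
is smooth, so that it is a K3 surface of degree $2$. Then the class $\calA:=(B^2-4AD,A)\in\Br(\kk(X))$ belongs to $\Br(X)$.

For $k=\bQ$, one can choose $A,\dots,F$ with integer coefficients so that $X$ has geometric Picard rank $1$ and $\calA$ gives a transcendental Brauer--Manin obstruction to the Hasse principle on $X$.
\end{theorem}

The example in~\cite{HVA} comes from a computer search. Its primes of bad reduction are found by factoring an integer of more than $300$ digits. The invariants at those primes are controlled through residues and a study of cyclic covers of nodal K3 surfaces. The Picard rank is certified by counting points over $\bF_{3^n}$ for $n\le10$ and applying a theorem of Elsenhans and Jahnel~\cite{EJ}. The later $3$-torsion example of Berg and V\'arilly-Alvarado~\cite{BVA} rests on computations of the same kind.

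We avoid all of these steps by fixing five of the six forms and letting the last one vary. Put
\begin{equation}
\label{eq: quadrics}
\begin{aligned}
A&:=-7x_0^2-16x_1^2-184x_2^2,\qquad & B&:=0,\\
D&:=-24x_0^2-55x_1^2-632x_2^2, & C=E&:=x_2^2-A-D,
\end{aligned}
\end{equation}
so that~\eqref{eq: K3} becomes
\begin{equation}
\label{eq: family}
X_F\colon\quad w^2=f_F:=(A+D)C^2-4ADF.
\end{equation}
Call a quadratic form $F\in\bZ[x_0,x_1,x_2]$ \defi{admissible} if
\[
F\equiv x_2^2\pmod 8\qquad\text{and}\qquad F(1,0,0)\le-48.
\]

\begin{theorem}
\label{thm: family}
Let $A,\dots,E$ be as in~\eqref{eq: quadrics}.
\begin{enumerate}
\item If $F$ is admissible and $X_F$ is smooth, then $X_F(\Adeles)\ne\emptyset$. The invariant of $\calA$ is $1/2$ at every real point of $X_F$, and is $0$ at every $p$-adic point, for every prime $p$.
\item Order the admissible forms by the largest absolute value of a coefficient. Those for which $X_F$ is smooth of geometric Picard rank $1$ have density $1$.
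\end{enumerate}
\end{theorem}

\begin{remarks}
We indicate how the proof works and what it borrows.
\begin{enumerate}
\item The new ingredient is the family~\eqref{eq: family}. At an odd prime $p$, the invariant of $\calA$ can be nonzero only where $M$ has rank at most $1$ modulo $p$. At such a point, the relation $A+D+C=x_2^2$ makes $A$ or $D$ a nonzero square, so the invariant vanishes anyway. Thus we never need to know the primes of bad reduction.
\item The description of $\calA$ by a conic is from~\cite[\S3]{HVA}. The use of definite forms at the real place, and of the congruences $(A,D,F)\equiv(x_0^2,x_1^2,x_2^2)\bmod 8$ at the prime $2$, is from~\cite[\S4.3]{HVA}.
\item Obtaining Picard rank $1$ from monodromy and Hilbert irreducibility is Terasoma's method~\cite{Terasoma}; see also Andr\'e~\cite{Andre} and Ellenberg~\cite{Ellenberg}. Our family is a special one, with reducible discriminant, and we do not determine its monodromy group. We use instead that a vanishing cycle on a polarized K3 surface is never algebraic. For a related use of the Picard--Lefschetz formula, see~\cite[\S2.5]{CEJ}.
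\end{enumerate}
\end{remarks}

\begin{remark}
Theorem~\ref{thm: family} supplies infinitely many sextuples as in Theorem~\ref{thm: main}. Unlike the computation in~\cite{HVA}, it does not certify the Picard rank for an individually specified $F$. The obstruction itself holds on every smooth admissible member.
\end{remark}

\subsection*{Outline of the paper}
In \S\ref{s: unramified} we prove the first part of Theorem~\ref{thm: main} by diagonalizing a ternary form. The same argument gives, in \S\ref{s: local invariants}, a criterion for local invariants to vanish. In \S\ref{s: family} we study the family~\eqref{eq: family} and finish the proofs of both theorems.

%****************************************************************************
\section{Unramified conics}
\label{s: unramified}

Let $K$ be a field of characteristic $0$, and let $q$ be a ternary quadratic form over $K$ such that $-\det q$ is a nonzero square. In any diagonalization $q\simeq\langle a,b,c\rangle$ we have $c=-ab$ up to squares, so the conic $q=0$ is isomorphic to the conic $ay_0^2+by_1^2=y_2^2$ of the quaternion algebra $(a,b)$. A quaternion algebra is determined by its conic~\cite[Theorem~1.4.2]{GS}. Hence the class
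\[
[q]:=(a,b)\in\Br(K)
\]
is independent of the diagonalization.

\begin{lemma}
\label{lem: ternary}
Let $q$ be as above.
\begin{enumerate}
\item If $q$ represents a nonzero square, then $[q]=0$.
\item Suppose that $K$ is the fraction field of a discrete valuation ring $R$ with $2\in R^\times$, that $q$ has coefficients in $R$, and that its reduction has rank at least $2$. Then $[q]=(a,b)$ for some $a,b\in R^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), diagonalize with $a=1$. For (2), the reduction of $q$ is nonzero, so $q$ takes a unit value $a$ at some $e\in R^3$, and $R^3=Re\oplus e^\perp$. The reduction of $q|_{e^\perp}$ is still nonzero, so $q$ takes a unit value $b$ on $e^\perp$.
\end{proof}

Now let $X$ be as in Theorem~\ref{thm: main}. Since $X$ is smooth, so is the plane sextic defined by
\[
f:=-\tfrac12\det M=AE^2+DC^2+FB^2-BCE-4ADF.
\]
We first check that the symbol $\calA$ is defined. If $A$ were zero, the sextic would be singular where $B=C=0$. If $B^2-4AD$ were zero, we would have $4Af=(2AE-BC)^2$, so the irreducible sextic $f$ would divide the nonzero quadric $A$. Thus both entries of $\calA$ are nonzero. As usual, forms of even degree are regarded as functions by setting some $x_i=1$; the choice of $i$ changes them only by squares.

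For $x=(x_0,x_1,x_2)$, let $q_x$ be the ternary form with Gram matrix $\frac12M(x)$, so that $-\det q_x=f(x)/4$. Let $(x:w)$ be a point of $X$ over any extension of $k$ at which $wA(B^2-4AD)\ne0$. Then $[q_x]$ is defined. Completing the square gives a diagonalization beginning with $A$ and $(4AD-B^2)/4A$. Since $(A,-A)=0$, we obtain
\begin{equation}
\label{eq: symbol}
[q_x]=\big((B^2-4AD)(x),\,A(x)\big).
\end{equation}

\begin{proposition}
\label{prop: unramified}
The class $\calA$ lies in the subgroup $\Br(X)$ of $\Br(\kk(X))$.
\end{proposition}

\begin{proof}
At a point where all $2\times2$ minors of $M$ vanish, so do $\det M$ and its partial derivatives. The sextic is smooth, so $M$ has rank at least $2$ everywhere. By~\eqref{eq: symbol} at the generic point and Lemma~\ref{lem: ternary}(2), the class $\calA$ comes from the Brauer group of the local ring at each codimension $1$ point of $X$. By Grothendieck's purity theorem~\cite[\S3.7]{CTS}, the classes with this property are exactly those in $\Br(X)$.
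\end{proof}

%****************************************************************************
\section{Local invariants}
\label{s: local invariants}

We keep the notation of \S\ref{s: unramified}, and assume that $k=\bQ$ and that $A,\dots,F$ have integer coefficients. A vector in $\bZ_p^3$ is \defi{primitive} if it is nonzero modulo $p$.

\begin{lemma}
\label{lem: invariants}
Let $p$ be a prime. Suppose that each primitive $x\in\bZ_p^3$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] one of $A(x)$, $D(x)$, $F(x)$ is a nonzero square in $\bQ_p$;
\item[(b)] $p$ is odd and $M(x)$ has rank at least $2$ modulo $p$.
\end{enumerate}
Then $\inv_p\calA(P)=0$ for all $P\in X(\bQ_p)$.
\end{lemma}

\begin{proof}
The function $P\mapsto\inv_p\calA(P)$ is locally constant~\cite[\S10.5]{CTS}. Since $X$ is smooth, the points with $wA(B^2-4AD)\ne0$ are dense in $X(\bQ_p)$, so it suffices to treat these. Write such a point as $P=(x:w)$ with $x$ primitive. Then $\calA(P)=[q_x]$ by~\eqref{eq: symbol}. The form $q_x$ represents $A(x)$, $D(x)$ and $F(x)$, so in case~(a) we conclude by Lemma~\ref{lem: ternary}(1). In case~(b) we use Lemma~\ref{lem: ternary}(2): for odd $p$, the Hilbert symbol of two units is trivial.
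\end{proof}

%****************************************************************************
\section{A family of examples}
\label{s: family}

From now on $A,\dots,E$ are given by~\eqref{eq: quadrics}. Thus $C=31x_0^2+71x_1^2+817x_2^2$, and
\begin{equation}
\label{eq: inverse}
\begin{aligned}
x_0^2&=-63A+8D-8C,\\
x_1^2&=16A-15D-8C,\\
x_2^2&=A+D+C.
\end{aligned}
\end{equation}
In particular, $A$, $D$ and $C$ have no common zero in $\bP^2$ over any field.

Let $V\simeq\bA^6_\bQ$ be the space of quadratic forms $F$. Write $\Delta\subset V$ for the closed subset where the sextic $f_F=0$ is singular, $U$ for its complement, and $\calX\to U$ for the smooth projective family with fibers $X_F$. We denote by $h$ the pullback of the class of a line in $\bP^2$, on $\calX$ or on a fiber.

\subsection{Singular members}

In this subsection we work over $\bC$.

\begin{lemma}
\label{lem: nodes}
We have $\dim\Delta\le5$. For a general point $F$ of any $5$-dimensional component of $\Delta$, the surface $X_F$ has exactly one singular point, and it is an ordinary double point.
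\end{lemma}

\begin{proof}
It suffices to prove the corresponding statement for the sextic $f_F=0$. For $P\in\bP^2$, let $H_P\subset V$ be the hyperplane of forms vanishing at $P$; it determines $P$.

First consider a singular point $P$ of the sextic with $AD=0$. Then $(A+D)C^2=0$ at $P$, so exactly two of $A,D,C$ vanish there. The nine coefficients in~\eqref{eq: inverse} are nonzero, so $x_0x_1x_2\neq0$ at $P$, and the map $(x_0^2:x_1^2:x_2^2)$ is \'etale at $P$. Hence the two vanishing forms are local coordinates at $P$. They cannot be $A$ and $D$, since then $df_F=C^2(dA+dD)\ne0$ at $P$. So $P$ lies in the finite set $S:=\{C=AD=0\}$.

Let $P\in S$, say with $A=C=0$; the other case is symmetric. At $P$ we have $df_F=-4DF\,dA$, so $P$ is singular if and only if $F\in H_P$. In that case, if $\alpha A+\beta C$ is the linear part of $F$ at $P$, the quadratic part of $f_F$ is
\[
D(P)\,(C^2-4\beta AC-4\alpha A^2).
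\]
This is nondegenerate when $\alpha+\beta^2\ne0$, hence for general $F\in H_P$.

For the other singular points we use the classical argument from the theory of dual varieties. Put $g:=(A+D)C^2/(4AD)$, and let $\Sigma$ be the scheme of pairs $(P,F)$ such that $AD\ne0$ at $P$ and, in affine coordinates,
\[
(F-g)(P)=0,\qquad d(F-g)(P)=0.
\]
For fixed $P$ these are three independent affine linear conditions on $F$, so $\Sigma$ is smooth and irreducible of dimension $5$. Let $\Delta_0$ be the closure of its image in $V$. Then
\[
\Delta=\Delta_0\cup\bigcup_{P\in S}H_P,
\]
so $\dim\Delta\le5$. If $\dim\Delta_0<5$, we are done.

Suppose that $\dim\Delta_0=5$, and let $F\in\Delta_0$ be general. By generic smoothness, $T_{(P,F)}\Sigma\to T_F\Delta_0$ is an isomorphism at every point $(P,F)$ above $F$. Differentiating the equations of $\Sigma$ shows that $T_{(P,F)}\Sigma$ consists of the pairs $(\xi,G)\in T_P\bP^2\times V$ with
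\[
G(P)=0,\qquad dG(P)+\Hess_P(F-g)\,\xi=0.
\]
The first equation gives $T_F\Delta_0=H_P$. Thus $P$ is unique, and $\Delta_0$ is none of the hyperplanes indexed by $S$. The second equation and the injectivity of $(\xi,G)\mapsto G$ show that the Hessian is nondegenerate, so $P$ is a node. The lemma follows, because a general point of one component of $\Delta$ lies on no other.
\end{proof}

\subsection{Local points}

Consider the following curves in $\bP^3$, with coordinates $(x:t)$:
\[
\Gamma_A\colon\ A=0,\ t^2=D,\qquad\qquad \Gamma_D\colon\ D=0,\ t^2=A.
\]
For every $F$, the map $(x:t)\mapsto(x:tC(x))$ sends them onto the curves $\{A=0\}$ and $\{D=0\}$ of $X_F$, respectively.

In characteristic other than $2$, two diagonal quadrics in $\bP^3$ meet in a smooth, geometrically irreducible curve of genus $1$ whenever the six $2\times2$ minors of their coefficient matrix are nonzero. Up to sign, these minors are
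\[
1,\,8,\,8,\,7,\,16,\,184\quad\text{for }\Gamma_A,\qquad
1,\,8,\,8,\,24,\,55,\,632\quad\text{for }\Gamma_D.
\]
So $\Gamma_A$ has good reduction outside $\{2,7,23\}$, and $\Gamma_D$ has good reduction at $7$ and $23$.

\begin{proposition}
\label{prop: local points}
If $F\in U(\bQ)$ is admissible, then $X_F(\Adeles)\ne\emptyset$.
\end{proposition}

\begin{proof}
A smooth curve of genus $1$ over $\bF_p$ has a rational point, by the Hasse--Weil bound. By Hensel's lemma, $\Gamma_A$ or $\Gamma_D$ has a $\bQ_p$-point for each odd $p$, and hence so does $X_F$. Next,
\[
f_F(1,0,0)=-31^3-672\,F(1,0,0).
\]
This integer is congruent to $1$ modulo $8$, and it is at least $-29791+32256>0$. It is therefore a square in $\bQ_2$ and in $\bR$.
\end{proof}

\subsection{Picard rank 1}

Besides the Picard--Lefschetz formula, we use two general theorems. The first is the global invariant cycle theorem.

\begin{theorem}[{\cite[Th\'eor\`eme~4.1.1]{Deligne}}]
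\label{thm: Deligne}
Let $\calY\to W$ be a smooth projective morphism of smooth connected quasi-projective complex varieties, let $\calY^c$ be a smooth projective compactification of $\calY$, and let $b\in W$. Then every class in $H^i(\calY_b,\bQ)$ fixed by $\pi_1(W,b)$ is the restriction of a class in $H^i(\calY^c,\bQ)$.
\end{theorem}

The second is Hilbert's irreducibility theorem, in the following form.

\begin{theorem}[{\cite[\S10.6 and \S13.1]{Serre}}]
\label{thm: Hilbert}
Let $W\subset\bA^n_\bQ$ be a dense open subset, let $\ell$ be a prime, and let $G$ be the image of a continuous homomorphism $\pi_1^{\et}(W)\to\GL_r(\bZ_\ell)$. The points $b\in W(\bQ)$ for which the induced map $\Gal(\overline\bQ/\bQ)\to G$ is not surjective form a thin set. A thin subset of $\bQ^n$ contains $O(T^{n-1/2}\log T)$ points of $\bZ^n\cap[-T,T]^n$.
\end{theorem}

The first assertion is the usual irreducibility theorem, applied to the finite quotient of $G$ by its Frattini subgroup. The estimate is due to S.~D.~Cohen.

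\begin{lemma}
\label{lem: invariant classes}
For $F\in U(\bC)$, every class in $H^2(X_F(\bC),\bQ)$ fixed by $\pi_1(U(\bC),F)$ is a multiple of $h$.
\end{lemma}

\begin{proof}
We work over $\bC$. Where $x_i=1$ and $AD\ne0$, equation~\eqref{eq: family} can be solved for the coefficient of $x_i^2$ in $F$, leaving $w$ and the other five coefficients free. Hence $\calX\setminus\{AD=0\}$ is an open subset of a Zariski locally trivial $\bA^6$-bundle over $\bP^2\setminus\{AD=0\}$. It is therefore rational, and its Picard group is generated by $h$. The divisors $\{A=0\}$ and $\{D=0\}$ of $\calX$ are irreducible, being the images of $\Gamma_A\times U$ and $\Gamma_D\times U$, and each has a positive multiple of class $2h$. Thus $\Pic(\calX)\otimes\bQ=\bQ h$.

Let $\calX^c$ be a smooth projective compactification of $\calX$. It is rational, so $h^{2,0}(\calX^c)=0$, and $H^2(\calX^c,\bQ)$ is spanned by divisor classes. These restrict to multiples of $h$ on $\calX$, and hence on $X_F$. Now apply Theorem~\ref{thm: Deligne}.
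\end{proof}

\begin{proposition}
\label{prop: rank one}
For all $F\in U(\bQ)$ outside a thin set, $X_F$ has geometric Picard rank $1$.
\end{proposition}

\begin{proof}
Fix a prime $\ell$, and apply Theorem~\ref{thm: Hilbert} to the action of $\pi_1^{\et}(U)$ on $H^2_{\et}(-,\bZ_\ell(1))$ of a geometric fiber of $\calX\to U$. Let $F$ lie outside the resulting thin set. Put $\pi:=\pi_1(U(\bC),F)$ and
\[
N:=\Pic(\overline X_F)\otimes\bQ=\Pic(X_{F,\bC})\otimes\bQ\ \subset\ H^2(X_F(\bC),\bQ).
\]
The Galois group of $\bQ$ preserves the subspace $N\otimes\bQ_\ell$ of $H^2_{\et}(\overline X_F,\bQ_\ell(1))$. By the choice of $F$, so does $\pi_1^{\et}(U,F)$. By the comparison with singular cohomology, $\pi$ preserves $N\otimes\bQ_\ell$, and hence preserves $N=(N\otimes\bQ_\ell)\cap H^2(X_F(\bC),\bQ)$.

We claim that $\pi$ acts trivially on $N$. Since $V(\bC)$ is simply connected, $\pi$ is generated by conjugates of the boundaries of small discs transverse to the $5$-dimensional components of $\Delta$ at general points. By Lemma~\ref{lem: nodes}, the central fiber over such a disc has a single ordinary double point. By the Morse lemma, the family near that point has the form $z_1^2+z_2^2+z_3^2=s^m$, where $s$ is a coordinate on the disc and $m\ge1$. The Picard--Lefschetz formula~\cite[\S3.2]{Voisin} then shows that the corresponding generator $\gamma$ acts as the $m$-th power of a reflection
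\[
\lambda\longmapsto\lambda+(\lambda\cdot\delta)\,\delta,\qquad \delta\in H^2(X_F(\bC),\bZ),\quad\delta^2=-2.
\]

Suppose that $\gamma\lambda\ne\lambda$ for some $\lambda\in N$. Then $\gamma$ acts as this reflection, and $\delta$ is a rational multiple of $\gamma\lambda-\lambda\in N$. So $\delta$ is a divisor class, by the Lefschetz $(1,1)$ theorem. Since $\delta^2=-2$, Riemann--Roch shows that $\delta$ or $-\delta$ is effective. As $h$ is ample, $h\cdot\delta\ne0$. This contradicts $\gamma h=h$, and proves the claim.

Lemma~\ref{lem: invariant classes} now gives $N=\bQ h$.
\end{proof}

\subsection{Local invariants}

\begin{proposition}
\label{prop: invariants}
Let $F\in U(\bQ)$ be admissible, and let $v$ be a place of $\bQ$. For all $P\in X_F(\bQ_v)$,
\[
\inv_v\calA(P)=\begin{cases}1/2&\text{if }v=\infty,\\ 0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The forms $A$ and $D$ are negative definite, so both entries of $\calA=(-4AD,A)$ are negative at every real point. This settles $v=\infty$. For a prime $p$, we verify the hypothesis of Lemma~\ref{lem: invariants}. Let $x\in\bZ_p^3$ be primitive.

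Suppose that $p=2$. We have $(A,D,F)\equiv(x_0^2,x_1^2,x_2^2)\pmod 8$, and some $x_i$ is odd. So one of $A(x)$, $D(x)$, $F(x)$ is congruent to $1$ modulo $8$, and is a square.

Suppose that $p$ is odd and that
\[
M=\begin{pmatrix}2A&0&C\\0&2D&C\\C&C&2F\end{pmatrix}
\]
has rank at most $1$ modulo $p$ at $x$. Both $4AD$ and $-C^2$ are minors of $M$, so $p$ divides $C(x)$ and one of $A(x)$, $D(x)$. By~\eqref{eq: inverse}, the other one is a unit and is congruent to $x_2^2$ modulo $p$. It is a square by Hensel's lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm: main} and~\ref{thm: family}}

Propositions~\ref{prop: local points} and~\ref{prop: invariants} give Theorem~\ref{thm: family}(1). By Lemma~\ref{lem: nodes} and Proposition~\ref{prop: rank one}, the forms $F\in V(\bQ)$ for which $X_F$ is singular, or has geometric Picard rank greater than $1$, lie in a thin set. At most $O(T^{11/2}\log T)$ of them have integer coefficients in $[-T,T]$. The number of admissible forms in that range is asymptotic to a positive multiple of $T^6$. This proves Theorem~\ref{thm: family}(2).

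Proposition~\ref{prop: unramified} is the first assertion of Theorem~\ref{thm: main}. For the second, choose an admissible $F$ such that $X:=X_F$ is smooth of geometric Picard rank $1$. Then $X(\Adeles)\ne\emptyset$, and the invariants of $\calA$ sum to $1/2$ at every adelic point. Hence $X(\Adeles)^\calA=\emptyset$, and by reciprocity $\calA$ does not come from $\Br(\bQ)$. Finally, the Hochschild--Serre spectral sequence gives an exact sequence
\[
\Br(\bQ)\longrightarrow\ker\big(\Br(X)\to\Br(\overline X)\big)\longrightarrow H^1\big(\bQ,\Pic(\overline X)\big).
\]
The last group vanishes, because $\Pic(\overline X)=\bZ h$ with trivial Galois action. Therefore $\calA$ is transcendental.\qed

%****************************************************************************
\end{document}
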